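\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}

\newcommand\bG{{\mathbb G}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cO{{\mathcal O}}
\newcommand\fc{{\mathfrak c}}
\newcommand\aff{{\rm aff}}
\newcommand\der{{\rm der}}
\newcommand\red{{\rm red}}
\newcommand\ad{{\rm ad}}
\newcommand\Aut{{\rm Aut}}
\newcommand\End{{\rm End}}
\newcommand\GL{{\rm GL}}
\newcommand\Hom{{\rm Hom}}
\newcommand\Ker{{\rm Ker}}
\newcommand\Lie{{\rm Lie}}
\newcommand\PGL{{\rm PGL}}
\newcommand\SL{{\rm SL}}
\newcommand\Sp{{\rm Sp}}
\newcommand\Spec{{\rm Spec}}
\newcommand\itm[1]{\par\smallskip\noindent{\rm (#1)}}

\title{Connections on homogeneous bundles over abelian varieties
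in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In characteristic $0$, a principal bundle over an abelian variety $A$ is homogeneous if and
only if it has a connection, and then it has an integrable one. We extend this criterion to all
characteristics and all algebraic groups. In characteristic $p$, we determine the pairs $(A,G)$,
with $G$ connected and reductive, for which every homogeneous $G$-bundle has a connection.
We also show that all bundles over $A$ with a connection have an integrable one exactly when
$A$ has $a$-number at most $1$.
\end{abstract}

\section{Introduction}

Let $A$ be an abelian variety over an algebraically closed field $k$, and $\pi : X \to A$
a principal bundle under an algebraic group $G$. One says that $\pi$ is homogeneous if every
translation of $A$ lifts to a $G$-automorphism of $X$. Extending work of Miyanishi and Mukai on
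vector bundles (see \cite{Mi73, Muk78}), Brion proved in \cite[Theorem 1.1]{Br12} the
equivalence of three conditions:

\itm{a} $\pi$ is homogeneous.

\itm{b} $\pi$ is induced from a commutative extension of $A$ by a subgroup scheme of $G$.

\itm{c} The bundle $X/R_u(G) \to X/G_{\aff}$, whose structure group is reductive, is homogeneous.

\smallskip

\noindent
In characteristic $0$, his theorem contains two further equivalent conditions, which go back to
Matsushima and Morimoto for complex tori (see \cite{Ma59, Mo59}, and also \cite{BG08}):

\itm{d} $\pi$ has a connection.

\itm{e} $\pi$ has an integrable connection.

\smallskip

Our aim is to remove the assumption on the characteristic. Recall that a
\emph{connection of order $n$} is an isomorphism between the two pull-backs of $X$ to the $n$th
infinitesimal neighborhood of the diagonal of $A \times A$, equal to the identity on the
diagonal. A \emph{stratification} is a compatible system of connections of all orders that
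satisfies the cocycle condition (see \cite[\S 2]{BO78}). In characteristic $p$, no fixed order
suffices to detect homogeneity: the $p^m$th power of an ample line bundle descends along the
$m$th Frobenius morphism, and hence has a connection of order $p^m - 1$. Our first result is the
following:

\begin{theorem}\label{thm:all}
In any characteristic and for any algebraic group $G$, condition {\rm (a)} is equivalent to each
of the following:

\itm{d$'$} The pull-back of $\pi$ under some purely inseparable isogeny $A' \to A$ has
connections of all orders.

\itm{e$'$} The pull-back of $\pi$ under some purely inseparable isogeny $A' \to A$ has
a stratification.
\end{theorem}

In characteristic $0$ the isogeny is an isomorphism, and (d$'$), (e$'$) amount to (d), (e).
In characteristic $p$, one wants to know when the isogeny can be omitted, and when the
implications (a)$\Rightarrow$(d) and (a)$\Rightarrow$(e) hold as they stand. Our main result
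answers both questions for all connected reductive groups and all abelian varieties.

\begin{theorem}\label{thm:red}
Let $A \neq 0$ be an abelian variety and $G$ a connected reductive group, in characteristic
$p > 0$. The following are equivalent:

\itm{i} Every homogeneous $G$-bundle over $A$ has a connection.

\itm{ii} Every homogeneous $G$-bundle over $A$ has an integrable connection.

\itm{iii} The homogeneous $G$-bundles over $A$ are exactly those having connections of all orders.

\itm{iv} Every homogeneous $G$-bundle over $A$ is induced from a commutative extension of $A$ by
a smooth subgroup of $G$.

\itm{v} The prime $p$ is good for $G$ and does not divide the order of $\pi_1(G_{\der})$;
moreover, the center of $G$ is smooth or $A$ has $p$-rank $0$.

\smallskip

Furthermore, the homogeneous $G$-bundles over $A$ are exactly those having a stratification if
and only if either $G$ is a torus, or $A$ is ordinary and {\rm (v)} holds.
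\end{theorem}

For example, (i)--(v) always hold for $\GL_n$. When $p$ divides $n$, they never hold for
$\PGL_n$, and they hold for $\SL_n$ exactly when $A$ has no point of order $p$.

The implication (d)$\Rightarrow$(e) is governed by another invariant, the $a$-number
$a(A) := \dim \Hom(\alpha_p,A)$.

\begin{theorem}\label{thm:int}
Let $A$ be an abelian variety of dimension $g$ in characteristic $p > 0$, and fix
$n \geq 3g+3$. The following are equivalent:

\itm{i} $a(A) \leq 1$.

\itm{ii} Every principal bundle over $A$ that has a connection has an integrable one.

\itm{iii} The same holds for homogeneous principal bundles over $A$.

\itm{iv} The same holds for vector bundles of rank $n$ over $A$.
\end{theorem}

For reductive groups, the remaining implication (d)$\Rightarrow$(a) holds as soon as $p$ exceeds
explicit numerical invariants of the bundle (Proposition \ref{prop:large}).

Several earlier results are close to ours. Stratified vector bundles over abelian varieties were
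described by dos Santos in \cite{dS07}; the case $G = \GL_n$ of our statements on stratifications
can be deduced from his work and that of Miyanishi and Mukai. Homogeneous vector bundles over an
arbitrary field are treated in \cite{Br20}. For curves, Biswas and Subramanian obtained in
\cite{BS03} a criterion for the existence of connections under restrictions on $p$; under these
restrictions, it gives condition (i) of Theorem \ref{thm:red} for elliptic curves. On
superspecial abelian surfaces, (d)$\Rightarrow$(e) already fails for line bundles, since the
first Chern class may vanish in Hodge cohomology but not in de Rham cohomology; this phenomenon
goes back to Ogus (see \cite{Og79}).

Like Miyanishi and Brion, we work with the group scheme $\Gamma$ of $G$-automorphisms of $X$
that lift translations, and we rely on its description in \cite{Br12}. Connections of the
various kinds are infinitesimal sections of $\Gamma \to A$. This gives Theorem \ref{thm:all},
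and criteria for an individual bundle under any affine group (Proposition \ref{prop:crit}). The
sufficiency of condition (v) in Theorem \ref{thm:red} comes from Herpel's theorem on smoothness
of centralizers. To prove its necessity, we construct bundles without connection over an
arbitrary given $A$, by embedding suitable quotients of $A[p^s]$ into groups of types
$\mathsf A_{p-1} \times \cdots \times \mathsf A_{p-1}$, $\mathsf C_2$ and $\mathsf G_2$.
The examples for Theorem \ref{thm:int} come from the Heisenberg Lie algebra. We do not determine
the smallest rank in which (d)$\Rightarrow$(e) fails over a given $A$.

\bigskip

\noindent
{\bf Notation and conventions.}
The ground field $k$ is algebraically closed. An algebraic group is a smooth group scheme of
finite type. Kernels, centers and centralizers are scheme-theoretic. For a group scheme $H$, we
write $H^0$, $H_{\red}$, $Z(H)$ and $\cF(H)$ for its neutral component, reduced subgroup, center
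and formal group. If $H$ is affine and commutative, then $H = H_s \times H_u$ with $H_s$
diagonalizable and $H_u$ unipotent. A hat denotes the character group, the Cartier dual or the
dual abelian variety, as appropriate. We set $g := \dim(A)$. We refer to \cite{DG70} for group
schemes, to \cite{Mum70} for abelian varieties, and to \cite{De72} for $p$-divisible groups and
Dieudonn\'e modules.

\section{Characterizations}

\subsection{Connections and equivariant automorphisms}

Given a $G$-bundle $\pi : X \to A$, the $G$-automorphisms of $X$ that lift translations form a
group scheme $\Gamma$, locally of finite type, with a homomorphism $\pi_* : \Gamma \to A$.
Let $\cG \subset \Gamma$ be the largest anti-affine subgroup, i.e., the largest one with
$\cO(\cG) = k$. It is smooth, connected, and central in $\Gamma^0$
(see \cite[III, \S 3, no.~8]{DG70}). In positive characteristic, it is a semi-abelian variety by
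\cite[Proposition 2.2]{Br09}. We will use the following results of
\cite[Propositions 2.2 and 3.7, Theorems 3.1 and 3.12]{Br12}.

\begin{theorem}[Brion]\label{thm:brion}
{\rm (i)} $\pi$ is homogeneous if and only if $\pi_*(\cG) = A$.

\itm{ii} Let $G$ be affine. The homogeneous $G$-bundles are the bundles $X = G \times^H \cG$,
where $H \subset G$ is a commutative subgroup scheme and $0 \to H \to \cG \to A \to 0$ is an
anti-affine extension. For such a bundle, with $C := C_G(H)$, we have
\begin{equation}\label{eqn:gamma}
\Gamma = (C \times \cG)/H, \qquad \Ker(\pi_*) = C, \qquad \Gamma/\cG = C/H.
\end{equation}
The character group of $H_s$ embeds into $\widehat{A}(k)$. In positive characteristic, $H_u$
is finite.
\end{theorem}

Let $A_{(n)}$ be the $n$th infinitesimal neighborhood of $0$ in $A$. The map
$(x,a) \mapsto (x,x+a)$ identifies $A \times A_{(n)}$ with the $n$th neighborhood of the
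diagonal. Hence a connection of order $n$ is the same as a section $A_{(n)} \to \Gamma$ of
$\pi_*$ that sends $0$ to the neutral element. The cocycle condition says that these sections
respect the group laws, so a stratification is a homomorphism $\cF(A) \to \cF(\Gamma)$ that
splits $\pi_*$. For $n = 1$ we get the usual connections: they are the linear sections of
$\Lie(\Gamma) \to \Lie(A)$, and the integrable ones are those with abelian image
(see \cite[\S 2.4]{Br12}).

\begin{lemma}\label{lem:orders}
The bundle $\pi$ has connections of all orders if and only if $\Gamma_{\red} \to A$ is smooth.
In that case, $\pi$ is homogeneous.
\end{lemma}

\begin{proof}
If $\Gamma_{\red} \to A$ is smooth, then it is surjective, and it has the required sections by
infinitesimal lifting.

Conversely, let $\mathfrak n$ be the nilradical of the local ring $\cO_{\Gamma,e}$, and choose
$n \geq 1$ with $\mathfrak n^n = 0$. Any $\xi \in \Lie(A)$ extends to a morphism
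$\Spec\, k[t]/(t^{n+1}) \to A_{(n)}$. Composing with a connection of order $n$ gives a local
homomorphism $\gamma : \cO_{\Gamma,e} \to k[t]/(t^{n+1})$. If $f \in \mathfrak n$ and
$\gamma(f) = ct + \cdots$, then $0 = \gamma(f)^n = c^n t^n$, so that $c = 0$. Thus the tangent
vector of $\gamma$ lies in $\Lie(\Gamma_{\red})$, and it lifts $\xi$. So the homomorphism of
smooth groups $\Gamma_{\red} \to A$ is surjective on Lie algebras, and hence smooth.
\end{proof}

\subsection{Inseparable isogenies}

In characteristic $p > 0$, the formal group of a semi-abelian variety $\cE$ is a connected
$p$-divisible group. It is therefore, functorially, the product of a multiplicative part
$\cF_m(\cE)$ and a part $\cF_u(\cE)$ which is a union of finite unipotent group schemes.

\begin{lemma}\label{lem:split}
In characteristic $p > 0$, let $\cE \to A$ be a smooth homomorphism of commutative algebraic
groups, such that the neutral component of its kernel is a torus $T$. Then
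$\cF(\cE) \to \cF(A)$ has a section which is a homomorphism.
\end{lemma}

\begin{proof}
The group $\cE^0$ is semi-abelian, and the sequence
$0 \to \cF(T) \to \cF(\cE) \to \cF(A) \to 0$ is exact. Hence $\cF_u(\cE) \to \cF_u(A)$ is an
isomorphism. The sequence of multiplicative parts is dual to an exact sequence of free
$\bZ_p$-modules of finite rank, and so it splits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
(a)$\Rightarrow$(e$'$) We have $\pi_*(\cG) = A$. In characteristic $0$, any linear section of
$\Lie(\cG) \to \Lie(A)$ integrates to a homomorphism of formal groups.

In characteristic $p$, let $T$ be the maximal torus of $\cG$. By Poincar\'e's reducibility
theorem, $\cG/T$ contains an abelian subvariety $B$ such that $B \to A$ is an isogeny. Factor it
as an \'etale isogeny $B \to A'$ followed by a purely inseparable isogeny $A' \to A$. The
preimage $\cE \subset \cG$ of $B$ acts on $X$, and on $A'$ by translations, compatibly with the
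maps to $A$. So it acts on $X' := X \times_A A'$ by $G$-automorphisms that lift translations of
$A'$. Lemma \ref{lem:split}, applied to $\cE \to A'$, gives a stratification of $X'$.

(e$'$)$\Rightarrow$(d$'$) holds by definition.

(d$'$)$\Rightarrow$(a) Let $\Gamma'$ and $\cG'$ be the groups attached to the pull-back
$X' \to A'$. By Lemma \ref{lem:orders}, this bundle is homogeneous, so $\cG'$ maps onto $A'$.
The kernel $K$ of $A' \to A$ acts on $X'$ through $\Gamma'$, with quotient $X$. Since $K$ is
infinitesimal, it maps to the neutral component of $\Gamma'$ and hence commutes with $\cG'$.
Therefore the action of $\cG'$ descends to $X$, where it lifts all translations of $A$.
\end{proof}

\subsection{Affine structure groups}

For a homogeneous bundle under an affine group, the existence of a connection, of connections of
all orders, or of a stratification depends only on the subgroup scheme $H \subset G$.

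\begin{proposition}\label{prop:crit}
In characteristic $p > 0$, let $X = G \times^H \cG$ and $C = C_G(H)$ be as in Theorem
\ref{thm:brion} {\rm (ii)}.

\itm{i} $\pi$ has a connection if and only if $\dim \Lie(C/H) = \dim \Lie(C) - \dim(H)$.

\itm{ii} $\pi$ has connections of all orders if and only if $H \subset C_{\red}$.

\itm{iii} $\pi$ has a stratification if and only if $H \subset C_{\red}$ and $H_u$ is \'etale.
The latter condition is automatic when $A$ is ordinary.
\end{proposition}

\begin{proof}
(i) By (\ref{eqn:gamma}), the map $\Lie(\Gamma) \to \Lie(A)$ is surjective if and only if
$\dim \Lie(\Gamma) = g + \dim \Lie(C)$. On the other hand, $\Gamma \to C/H$ is smooth with
kernel $\cG$, whence $\dim \Lie(\Gamma) = g + \dim(H) + \dim \Lie(C/H)$.

(ii) We use Lemma \ref{lem:orders}. If $\Gamma_{\red} \to A$ is smooth, then its kernel is
contained in $C_{\red}$. This kernel contains $H$, since $\cG \subset \Gamma_{\red}$.
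Conversely, if $H \subset C_{\red}$, then $(C_{\red} \times \cG)/H$ is a subgroup of
$\Gamma_{\red}$ that is smooth over $A$.

(iii) The quotient of $\cG$ by its maximal torus is isogenous to $A$. So
$\cF_u(\cG) \to \cF_u(A)$ is an isogeny, with kernel $H_u^0$. If $A$ is ordinary, then both
$p$-divisible groups vanish, and $H_u$ is \'etale.

Let $s$ be a stratification. Then $H \subset C_{\red}$ by (ii). Embed $C/H$ into some $\GL_N$.
Every commutative unipotent subgroup scheme of $\GL_N$ is killed by $p^N$, whereas $\cF_u(A)$ is
$p$-divisible. Thus the composite $\cF_u(A) \to \Gamma \to C/H$ is trivial, and $s$ splits
$\cF_u(\cG) \to \cF_u(A)$. So $H_u^0$ is a finite direct factor of a $p$-divisible group, and
hence is trivial.

Conversely, assume that $H \subset C_{\red}$ and that $H_u$ is \'etale. Let $T$ be a maximal
torus of $C_{\red}^0$. Its centralizer in that group is the product of $T$ and a unipotent group,
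and contains the diagonalizable group $H^0$; thus $H^0 \subset T$. It follows that $TH$ is a
smooth commutative group with neutral component $T$. Now apply Lemma \ref{lem:split} to
$\cE := (TH \times \cG)/H \subset \Gamma$.
\end{proof}

\subsection{Large characteristics}

We record a numerical condition under which (d) implies (a). It rests on three known facts about
a vector bundle $E$ over $A$, slope semistable for an ample line bundle $L$. First, $E$ is
strongly semistable, since $\Omega^1_A$ is trivial (see \cite{MR83}). Next, if
${\rm ch}_1(E) \cdot L^{g-1} = {\rm ch}_2(E) \cdot L^{g-2} = 0$, then $E$ is numerically flat
(see \cite[\S\S 4, 5]{La11}). Finally, numerically flat bundles over $A$ are homogeneous, by a
theorem of Mehta and Nori (see \cite{La12}). Degrees are taken with respect to $L$, and conditions
that involve $L^{g-2}$ are omitted when $g = 1$.

\begin{proposition}\label{prop:large}
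In characteristic $p > 0$, let $G \subset \GL(V)$ be reductive, $\pi : X \to A$ a $G$-bundle, and
$E := X \times^G V$. Assume that $\deg(E) > -p$, that all subsheaves of $E$ have degree $< p$,
and that $\vert (c_1(E)^2 - 2 c_2(E)) \cdot L^{g-2} \vert < p$. If $\pi$ has a connection, then
it is homogeneous.
\end{proposition}

\begin{proof}
In Hodge cohomology, $c_1$ and $c_1^2 - 2c_2$ are, up to sign, the traces of the Atiyah class and
of its square. As $E$ has a connection, $p$ divides $\deg(E)$ and
$(c_1^2 - 2c_2) \cdot L^{g-2}$. So both numbers vanish. The maximal destabilizing subsheaf
$E_1$ is preserved by the connection, because $\Hom(E_1, (E/E_1) \otimes \Omega^1_A) = 0$.
Hence $\det(E_1)$ has a connection, $p$ divides $\deg(E_1)$, and $\deg(E_1) \leq 0$. Thus $E$ is
semistable, and homogeneous by the above facts. So is $\pi$ by \cite[Corollary 2.15]{Br12}.
\end{proof}

So (a), (d) and (e) are equivalent for these bundles, if $G$ is connected and satisfies condition
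(v) of Theorem \ref{thm:red}. Line bundles of degree $\pm p$ on an elliptic curve show that the
two bounds on degrees are sharp.

\section{Reductive structure groups}

In this section, $k$ has characteristic $p > 0$, $A$ is non-zero, and $G$ is connected and
reductive. We fix a maximal torus $T$, with character lattice $\Lambda$, cocharacter lattice
$\Lambda^{\vee}$ and root system $\Phi$. A subsystem $\Psi \subset \Phi$ is \emph{closed} if
$\Psi = \Phi \cap \bZ\Psi$. The prime $p$ is \emph{bad} if $\bZ\Phi/\bZ\Psi$ has $p$-torsion for
some closed $\Psi$, and \emph{good} otherwise. The character group of $Z(G)$ is
$\Lambda/\bZ\Phi$, and $\pi_1(G_{\der})$ is the torsion subgroup of
$\Lambda^{\vee}/\bZ\Phi^{\vee}$.

\subsection{Smooth commutative subgroups}

Herpel proved that if $p$ is good, $p$ does not divide $\vert \pi_1(G_{\der}) \vert$ and $Z(G)$
is smooth, then every closed subgroup scheme of $G$ has a smooth centralizer
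(see \cite[Theorem 1.1, Lemma 2.12]{He13}). We apply this to the center of a centralizer, which
was studied in \cite{MT09} for centralizers of elements.

\begin{lemma}\label{lem:hull}
Assume that $p$ is good and does not divide $\vert \pi_1(G_{\der}) \vert$. Let $H \subset G$ be a
commutative subgroup scheme. If $Z(G)$ or $H_s$ is smooth, then $H$ lies in a smooth commutative
subgroup $J \subset G$.
\end{lemma}

\begin{proof}
If $Z(G)$ is smooth, take $J := C_G(C_G(H))$. It contains $H$ and is smooth by Herpel's theorem.
Since $H \subset C_G(H)$, we have $J \subset C_G(H)$, so that $J$ is commutative.

If $H_s$ is smooth, embed $G$ into $G' := (G \times T)/Z(G)$. This group has center $T$ and
derived subgroup $G_{\der}$. By the first case, $H$ lies in a smooth commutative subgroup
$J' \subset G'$. The smooth unipotent group $J'_u$ maps trivially to the torus $G'/G_{\der}$, and
hence lies in $G$. So we may take $J := H_s \times J'_u$.
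\end{proof}

\subsection{Bundles induced from isogenies}

We say that $G$ is \emph{obstructed} if some homogeneous $G$-bundle over $A$ has no connection.
If $H$ is a quotient of $A[q]$, then multiplication by $q$ factors through an isogeny $B \to A$
with kernel $H$. All our examples will be induced from such isogenies.

\begin{lemma}\label{lem:obs}
Let $H$ be a quotient of some $A[q]$, $\rho : H \to G$ a homomorphism, and $C$ the centralizer of
its image. Assume that there is a homomorphism $r : C \to Q$ to a finite commutative non-\'etale
group scheme, such that $r \circ \rho$ is an epimorphism. Then $G$ is obstructed.

If $\rho(H) \subset G_{\der}$, it suffices to give $r$ on $C \cap G_{\der}$, provided that it is
trivial on $Z(G_{\der})$.
\end{lemma}

\begin{proof}
Replacing $H$ with its image, we may assume that $H \subset G$. For the bundle $G \times^H B$,
we have $\Gamma = (C \times B)/H$ by (\ref{eqn:gamma}). Hence $\pi_*$ factors through
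\[ (Q \times B)/H \cong B/\Ker(r \circ \rho). \]
This is an abelian variety, which maps to $A$ by an isogeny with kernel $Q$. As this isogeny is
inseparable, $\Lie(\Gamma) \to \Lie(A)$ is not surjective. The last assertion holds because
$G = G_{\der} Z(G)$, so that $C/Z(G) \cong (C \cap G_{\der})/Z(G_{\der})$.
\end{proof}

Next, we find suitable quotients $H$. Let $E_0$ be a supersingular elliptic curve.

\begin{lemma}\label{lem:quot}
{\rm (i)} If $A$ has positive $p$-rank, then $\mu_q \times \bZ/p\bZ$ is a quotient of $A[q]$ for
every power $q > 1$ of $p$.

\itm{ii} $\alpha_p^{a(A)}$ is a quotient of $A[p]$.

\itm{iii} If $A$ has $p$-rank $0$ and $a(A) \in \{1, g\}$, then $E_0[p]$ is a quotient of $A[p]$.

\itm{iv} If $A$ has $p$-rank $0$, then $A[p]$ has a quotient $H$ such that
$\widehat{H} = \Spec\, k[t]/(t^{p^2})$, with group law $t_1 + t_2$ up to terms of degree
$\geq p^2$.
\end{lemma}

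\begin{proof}
(i) The group $\mu_q \times \bZ/q\bZ$ is a direct factor of $A[q]$.

(ii) Let $M$ be the contravariant Dieudonn\'e module of $A[p]$; its submodules correspond to the
quotients of $A[p]$. It has dimension $2g$, and the subspaces $\Ker(F) = VM$ and
$\Ker(V) = FM$ have dimension $g$. Since $a(A) = \dim M/(FM + VM)$, the submodule
$S := \Ker(F) \cap \Ker(V)$ has dimension $a(A)$. This proves (ii).

(iii) Now $F$ and $V$ are nilpotent. If $a(A) < g$, then $S$ is strictly contained in both
kernels, so there exist $x \in \Ker(V)$ and $y \in \Ker(F)$ such that $Fx$ and $Vy$ are non-zero
elements of $S$. If $a(A) = 1 < g$, we rescale $y$ so that $Fx = Vy$; then $w := x + y$ satisfies
\[ Fw = Vw \neq 0. \]
If $a(A) = g$, then $F$ and $V$ induce bijections $M/S \to S$. The $p^2$-linear bijection
$V^{-1}F$ of $M/S$ has a non-zero fixed vector, which again yields such a $w$. In both cases,
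$w$ and $Fw$ span a submodule of dimension $2$, with $Fw \in S$. The case $A = E_0$ shows that it
is the module of $E_0[p]$.

(iv) If $a(A) < g$, then $y$ and $Vy$ span the module of the Cartier dual of $\alpha_{p^2}$,
which we take for $H$. Otherwise we take the self-dual group $H = E_0[p]$. It is the kernel of
$p$ in a one-dimensional formal group of height $2$, and such a formal group is additive below
degree $p^2$ in a suitable coordinate (see \cite{Laz55}).
\end{proof}

\subsection{Three families of obstructed groups}

The first family uses the finite Heisenberg groups, which also underlie the irreducible
homogeneous projective bundles of \cite{Br13}.

\begin{proposition}\label{prop:heis}
If $G_{\der} = (\SL_p)^m/N$ for a non-trivial central subgroup scheme $N$, then $G$ is obstructed.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:quot}, $A[p]$ has a quotient $H$ among $\mu_p \times \bZ/p\bZ$,
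$\alpha_p \times \alpha_p$ and $E_0[p]$. Each of these groups embeds into $\PGL_p$ so that the
commutator of local lifts to $\GL_p$ is a perfect pairing $H \times H \to \bG_m$. Indeed, the
first two are of the form $\widehat{K} \times K$ with $K = \bZ/p\bZ$ or $\alpha_p$, and act
projectively on $\cO(K)$ by multiplications and translations. For the third one, use the action
of the theta group of a line bundle of degree $p$ on its space of sections
(see \cite[\S 23]{Mum70}). The commutator thus defines a homomorphism
\[ e : C_{\PGL_p}(H) \longrightarrow \widehat{H} \]
that restricts to an isomorphism on $H$.

Let $\widetilde{H} \subset \SL_p$ be the preimage of $H$, a central extension of $H$ by $\mu_p$.
We claim that for $0 \leq a < p$ there is a homomorphism $\rho_a : \widetilde{H} \to \SL_p$ that
sends each $\zeta \in \mu_p$ to the scalar $\zeta^a$. We take $\rho_0$ trivial and $\rho_1$ the
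inclusion, so we may assume that $p$ is odd. If $H = \mu_p \times \bZ/p\bZ$, then
$\widetilde{H}$ is the semi-direct product of a group of diagonal matrices with the group
generated by a cyclic permutation matrix $\sigma$, and we set
$\rho_a(d \sigma^i) := d^a \sigma^i$. Otherwise, $H$ is unipotent and contains $\alpha_p$. The
bimultiplicative pairings on $\alpha_p$ are the truncated exponentials of $cxy$, $c \in k$, and
hence are symmetric. As $p$ is odd, the commutator pairing is trivial on $\alpha_p$. So the
preimage of $\alpha_p$ in $\widetilde{H}$ is commutative, and equals $\mu_p \times \alpha_p$.
Inducing its character $(\zeta,x) \mapsto \zeta^a$ to $\widetilde{H}$ gives a representation of
dimension $p$. The determinant is trivial on $\mu_p$; it is therefore a character of the
unipotent group $H$, and is trivial. This proves the claim.

The group $N \subset (\mu_p)^m$ contains the image of a non-trivial homomorphism
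$\zeta \mapsto (\zeta^{a_1},\ldots,\zeta^{a_m})$. After reordering the factors and composing with
an automorphism of $\mu_p$, we have $a_1 = 1$. Then $(\rho_{a_1},\ldots,\rho_{a_m})$ descends to
$\rho : H \to G_{\der}$. Apply Lemma \ref{lem:obs} with $Q = \widehat{H}$, where $r$ is the first
projection to $\PGL_p$ followed by $e$.
\end{proof}

\begin{proposition}\label{prop:sl}
If $G_{\der} = (\SL_p)^m$, $Z(G)$ is not smooth and $A$ has positive $p$-rank, then $G$ is
obstructed.
\end{proposition}

\begin{proof}
The group $Z(G)$ has a direct factor $\mu_q$, where $q > 1$ is a power of $p$. Let
$u \in G_{\der}$ act on each standard representation $k^p = k[t]/(t^p)$ as multiplication by
$1 + t$. Then $u$ has order $p$, so $H := \mu_q \times \langle u \rangle$ is a quotient of $A[q]$.
The centralizer of $1+t$ in $\SL_p$ is $\mu_p \times U$, where $U$ is the unipotent group of
truncated polynomials with constant term $1$. Hence $C_G(H) = Z(G) \times U^m$. Apply Lemma
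\ref{lem:obs} to the projection onto $\mu_q$.
\end{proof}

The third family comes from regular nilpotent elements, whose centralizers in bad characteristics
were studied by Springer in \cite{Sp66}.

\begin{proposition}\label{prop:nil}
Assume that $A$ has $p$-rank $0$. If $p = 2$ and $G_{\der} = \Sp_4$, or if $p = 3$ and
$G_{\der}$ has type $\mathsf G_2$, then $G$ is obstructed.
\end{proposition}

\begin{proof}
Set $(n,d) := (4,3)$ if $p = 2$, and $(n,d) := (7,9)$ if $p = 3$. Let $V := k[t]/(t^n)$. The ring
$k[t_1,\ldots,t_p]$ acts on the $p$-linear forms on $V$, where $t_i$ multiplies the $i$th
argument by $t$. Denote by $e_1,\ldots,e_p$ the elementary symmetric polynomials. We first
realize $G_{\der}$ in $\GL(V)$, fixing an alternating $p$-linear form $\psi$ such that
\begin{equation}\label{eqn:form}
\psi(t^{i_1},\ldots,t^{i_p}) = 0 \ \text{ if } \ i_1 + \cdots + i_p \neq d,
\qquad e_1 \psi = 0, \qquad e_p \psi \neq 0.
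\end{equation}

For $p = 2$, set $\psi(t^i,t^j) := 1$ if $i + j = 3$, and $0$ otherwise. This form is symplectic
and satisfies (\ref{eqn:form}); its stabilizer is $\Sp_4$.

For $p = 3$, the group $G_{\der}$ is the automorphism group scheme of the octonion algebra
(see \cite[\S 25]{KMRT98}). On the octonions of trace $0$, consider the polar form $b$ of the
norm and the alternating form $\psi(x,y,z) := b(xy,z)$. These forms determine the product, so
$G_{\der}$ is their scheme-theoretic stabilizer. If $\alpha$, $\beta$ are the short and long
simple roots, then the weights are
\[ -2\alpha-\beta,\ -\alpha-\beta,\ -\alpha,\ 0,\ \alpha,\ \alpha+\beta,\ 2\alpha+\beta. \]
Let $t$ be the sum of root vectors for $\alpha$ and $\beta$. As $p \neq 2$, it maps each weight
line onto the next one. This identifies the representation with $V$, where $t^i$ has a weight of
height $i - 3$. Invariance under the torus and under $t$ gives the first two properties in
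(\ref{eqn:form}), and also
\begin{equation}\label{eqn:bil}
b(t^i,t^j) = 0 \ \text{ if } \ i + j \neq 6, \qquad (t_1 + t_2)\, b = 0.
\end{equation}
The vector $t^3$ of weight $0$ is not isotropic, and hence is an invertible octonion.
Multiplication by it is thus bijective on the line of weight $\alpha$, which $b$ pairs with that
of weight $-\alpha$. So $(e_3 \psi)(t,t^2,t^3) = \psi(t^2,t^3,t^4) \neq 0$.

Now let $H$ be as in Lemma \ref{lem:quot} (iv). For any $k$-algebra $R$, the points of $H(R)$
are the characters of $\widehat{H}_R$. These are units $c(t) \in R[t]/(t^{p^2})$ with $c(0) = 1$.
As $n \leq p^2$, they act on $V \otimes R$ by multiplication, which defines
$\rho : H \to \GL(V)$. We have
\[ c(t_1) \cdots c(t_p) = c(\sigma), \]
where $\sigma$ is the sum of $t_1,\ldots,t_p$ in $\widehat{H}$. Moreover, $\sigma - e_1$ is
symmetric, with all terms of degree $\geq p^2$. Terms of degree $> d$ kill $\psi$. If $p = 3$,
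the component of degree $9$ sends $\psi$ to a skew-symmetric form that vanishes on all triples
of basis vectors except possibly $(1,1,1)$; such a form is zero. Thus $\sigma \psi = 0$, and $H$
fixes $\psi$. For $p = 3$, it also fixes $b$, by (\ref{eqn:bil}) and the same argument in two
variables. Therefore $\rho(H) \subset G_{\der}$.

The group algebra of $H$ is $\cO(\widehat{H})$, which is generated by $t$. So the centralizer of
$\rho(H)$ in $\GL(V)$ consists of the multiplications by units
\[ c(t) = c_0 (1 + c_1 t + c_2 t^2 + \cdots) \in R[t]/(t^n), \]
and $r(c) := c_1$ is a homomorphism from it to $\bG_a$, trivial on scalars. Suppose that $c$
fixes $\psi$. By the first property in (\ref{eqn:form}), the homogeneous component of degree $p$
of $c(t_1) \cdots c(t_p)$ kills $\psi$. Up to the unit $c_0^p$, this component is
\[ c_2 e_1^2 + c_1^2 e_2 \quad (p = 2), \qquad
c_3 e_1^3 + c_1 c_2 e_1 e_2 + c_1^3 e_3 \quad (p = 3). \]
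By (\ref{eqn:form}), we get $c_1^p = 0$. Hence $r$ maps the centralizer of $\rho(H)$ in
$G_{\der}$ to $\alpha_p$. Finally, $r \circ \rho$ corresponds to the non-zero tangent vector
$d/dt$ under the isomorphism $\Hom(H,\bG_a) \cong \Lie(\widehat{H})$. So its image is
$\alpha_p$, and Lemma \ref{lem:obs} applies.
\end{proof}

\subsection{Reduction to these families}

Given a closed subsystem $\Psi$, let $D \subset T$ be the subgroup scheme with character group
$\Lambda/\bZ\Psi$, and set $G_{\Psi} := C_G(D)^0$. This is a reductive group with Lie algebra
$\Lie(G)^D$ (see \cite[A.8.10, A.8.12]{CGP15}); it has maximal torus $T$ and root system $\Psi$.

\begin{lemma}\label{lem:sub}
If $G_{\Psi}$ is obstructed, then so is $G$.
\end{lemma}

\begin{proof}
Let $Y$ be a homogeneous $G_{\Psi}$-bundle without connection. Its Atiyah class in
$H^1(A, \ad(Y) \otimes \Omega^1_A)$ is non-zero (see \cite{At57}). The induced $G$-bundle $X$ is
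homogeneous, and its Atiyah class is the image of that of $Y$. The decomposition of $\Lie(G)$
into weight spaces for $D$ shows that $\ad(Y)$ is a direct summand of $\ad(X)$. So this image is
non-zero.
\end{proof}

The next lemma is a variant of an argument in \cite{BFM02}.

\begin{lemma}\label{lem:roots}
If $\Lambda/\bZ\Psi$ (resp.\ $\Lambda^{\vee}/\bZ\Psi^{\vee}$) has $p$-torsion for some closed
subsystem $\Psi$, then this holds for a closed subsystem whose irreducible components all have
type $\mathsf A_{p-1}$.
\end{lemma}

\begin{proof}
In a basis of $\Psi$, choose a minimal subset $I$ such that $\Lambda/\bZ I$ has $p$-torsion. The
subsystem generated by $I$ is closed. An element of order $p$ of $\Lambda/\bZ I$ is represented
by $\lambda = \sum_{\alpha \in I} (n_{\alpha}/p) \alpha$ with $n_{\alpha} \in \bZ$. By
minimality, no $n_{\alpha}$ is divisible by $p$.

Let $I'$ be a component of $I$, and $\lambda'$ the corresponding part of $\lambda$. Then
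$\lambda'$ is a weight of $I'$, of order $p$ modulo the root lattice, whose pairing with each
fundamental coweight is non-integral. In every type other than $\mathsf A$, some fundamental
coweight is a coroot; so $I'$ has type $\mathsf A_{l-1}$, and $p$ divides $l$. In that type,
$\varpi_i^{\vee} \equiv i \varpi_1^{\vee}$ modulo the coroot lattice. If $l > p$, then
$\langle \lambda', \varpi_p^{\vee} \rangle$ would be an integer. Hence $l = p$. The proof for
coroots is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
(v)$\Rightarrow$(iv) Write $X = G \times^H \cG$ as in Theorem \ref{thm:brion}. If $A$ has
$p$-rank $0$, then $\widehat{A}(k)$ has no $p$-torsion, so that $H_s$ is smooth. Thus Lemma
\ref{lem:hull} gives a smooth commutative subgroup $J \subset G$ containing $H$. Then
$\cE := (J \times \cG)/H$ is a commutative extension of $A$ by $J$, and $X = G \times^J \cE$.

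(iv)$\Rightarrow$(ii), (iii) If $X = G \times^J \cE$ as in (iv), then the action of $\cE$ on $X$
gives a homomorphism $\cE \to \Gamma_{\red}$ whose composite with $\pi_*$ is smooth. Since $\cE$
is commutative, any linear section of $\Lie(\cE) \to \Lie(A)$ gives an integrable connection.
Also, (iii) follows from Lemma \ref{lem:orders}.

Each of (ii) and (iii) implies (i).

(i)$\Rightarrow$(v) By Lemma \ref{lem:sub}, no $G_{\Psi}$ is obstructed. So Lemma
\ref{lem:roots} and Proposition \ref{prop:heis} show that
\begin{equation}\label{eqn:tors}
\Lambda^{\vee}/\bZ\Psi^{\vee} \text{ has no $p$-torsion, for every closed } \Psi.
\end{equation}
In particular, $p$ does not divide $\vert \pi_1(G_{\der}) \vert$. Moreover, the derived subgroup
of $G_{\Psi}$ is simply connected if all components of $\Psi$ have type $\mathsf A_{p-1}$, or if
$p = 2$ and $\Psi$ has type $\mathsf C_2$.

Suppose that $A$ has positive $p$-rank. By Lemma \ref{lem:roots} and Proposition \ref{prop:sl},
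$\Lambda/\bZ\Psi$ has no $p$-torsion for any closed $\Psi$. So $p$ is good and $Z(G)$ is smooth.

Suppose that $A$ has $p$-rank $0$; we must show that $p$ is good. The bad primes are $2$ in
types $\mathsf B$, $\mathsf C$, $\mathsf D$; $2$ and $3$ in types $\mathsf G_2$, $\mathsf F_4$,
$\mathsf E_6$, $\mathsf E_7$; and $2$, $3$, $5$ in type $\mathsf E_8$. By \cite[\S 1]{St75}, each
of them is a torsion prime, i.e., $\bZ\Phi^{\vee}/\bZ\Psi^{\vee}$ has $p$-torsion for some closed
$\Psi$, with two exceptions: $p = 2$ in type $\mathsf C_l$ ($l \geq 2$), and $p = 3$ in type
$\mathsf G_2$. Torsion primes are excluded by (\ref{eqn:tors}). In the exceptional cases, $\Phi$
has a closed subsystem $\Psi$ of type $\mathsf C_2$, resp.\ $\mathsf G_2$, and $G_{\Psi}$ is
obstructed by Proposition \ref{prop:nil}. So these cases are excluded too.

It remains to prove the last assertion. A bundle with a stratification is homogeneous by Lemma
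\ref{lem:orders}. If $G$ is a torus, or if $A$ is ordinary and (v) holds, then every homogeneous
bundle has a stratification, by (iii) and Proposition \ref{prop:crit}. Conversely, assume that
every homogeneous bundle has one. Then (i), and hence (v), holds. If $G$ is not a torus and $A$
is not ordinary, then $\alpha_p$ is both a subgroup scheme of $G$ and a quotient of $A[p]$. The
resulting homogeneous bundle has no stratification by Proposition \ref{prop:crit} (iii), a
contradiction.
\end{proof}

\section{Integrability}

We still assume that $k$ has characteristic $p > 0$. The $p$th power map $\xi \mapsto \xi^{[p]}$
of $\Lie(A)$ is $p$-linear, and its kernel is $\Hom(\alpha_p,A)$. So its kernel and cokernel have
dimension $a(A)$. Theorem \ref{thm:int} follows from the three propositions of this section.

\subsection{Abelian varieties of $a$-number at most one}

\begin{proposition}
If $a(A) \leq 1$, then every principal bundle over $A$ that has a connection has an integrable
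one.
\end{proposition}

\begin{proof}
Write $\Lie(A) = \mathfrak s \oplus \mathfrak n$, where the $p$th power map is bijective on
$\mathfrak s$ and nilpotent on $\mathfrak n$. Since its kernel has dimension at most $1$, the
space $\mathfrak n$ is spanned by the iterates $\xi_n^{[p]^i}$, $i \geq 0$, of a single vector
$\xi_n$. The space $\mathfrak s$ has a basis of fixed vectors. Let $\xi_s \in \mathfrak s$ have
coordinates in this basis that are linearly independent over ${\mathbb F}_p$. By Moore's
determinant, the $\xi_s^{[p]^i}$ with $i \geq g$ span $\mathfrak s$. So the span of the iterates
of $\xi := \xi_s + \xi_n$ contains $\mathfrak s$, hence also $\xi_n$, and equals $\Lie(A)$.

If $\pi$ has a connection, then $\xi$ lifts to some $\eta \in \Lie(\Gamma)$. The iterates
$\eta^{[p]^i}$ commute with each other and map to those of $\xi$. They therefore span an abelian
subalgebra that maps onto $\Lie(A)$. Any linear section with values in it is an integrable
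connection.
\end{proof}

\subsection{Bundles without integrable connection}

\begin{proposition}
If $a(A) \geq 2$, then there is a homogeneous bundle over $A$, under a connected unipotent group
of dimension $3$, that has connections of all orders but no integrable connection.
\end{proposition}

\begin{proof}
Let $G$ be the affine $3$-space with the group law
\[ (x,y,z)(x',y',z') = (x + x',\ y + y',\ z + z' + x^p y'^p). \]
The map $(x,y,z) \mapsto (x^p,y^p,z)$ is an isogeny onto the group $U$ of upper unitriangular
$3 \times 3$ matrices. Its kernel $H \cong \alpha_p \times \alpha_p$ is central, and its
differential sends $\Lie(G)$ to the center of $\Lie(U)$. By Lemma \ref{lem:quot}, there is an
isogeny $B \to A$ with kernel $H$. The bundle $G \times^H B$ has connections of all orders by
Proposition \ref{prop:crit}.

If it had an integrable connection, then $\Lie(\Gamma)$ would be the sum of $\Lie(G)$ and an
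abelian subalgebra. But $\Gamma = (G \times B)/H$ maps onto $U$ with smooth kernel $B$, so
$\Lie(\Gamma)$ maps onto $\Lie(U)$. Then $\Lie(U)$ would be the sum of its center and an abelian
subalgebra, and hence would be abelian. This is false.
\end{proof}

\begin{proposition}
If $a(A) \geq 2$, then for every $n \geq 3g + 3$ there is a vector bundle of rank $n$ over $A$
that has a connection but no integrable connection.
\end{proposition}

\begin{proof}
We describe a connection by the operators $\nabla_{\xi}$, where $\xi \in \Lie(A)$ is viewed as an
invariant vector field; it is integrable if and only if these operators commute.

Choose linearly independent forms $\omega_1, \omega_2$ on $\Lie(A)$ that vanish on all $p$th
powers. Let $W := k^3$, and let $x, y, z \in \End(W)$ be the elementary matrices $E_{12}$,
$E_{23}$, $E_{13}$. Set $\theta(\xi) := \omega_1(\xi) x + \omega_2(\xi) y$, and equip
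$W \otimes \cO_A$ with the connection $\nabla_{\xi} := \xi + \theta(\xi)$. Then
\begin{equation}\label{eqn:curv}
[\nabla_{\xi},\nabla_{\eta}] = (\omega_1 \wedge \omega_2)(\xi,\eta)\, z,
\qquad [\nabla_{\xi}, z] = 0.
\end{equation}
We will construct a quotient of $(W \otimes \cO_A)^{g+2}$ that inherits this connection, and has
too few endomorphisms for the curvature to be changed.

Let $\fc \subset \End(W)$ be the centralizer of $z$. It has dimension $5$ and contains $1$, $x$,
$y$; its own centralizer is $k[z]$. The induced connection $\xi + \ad\,\theta(\xi)$ on
$\fc \otimes \cO_A$ is integrable by (\ref{eqn:curv}). Its $p$-curvature at $\xi$ is
$\ad(\theta(\xi)^p - \theta(\xi^{[p]}))$. This vanishes, since $\theta(\xi)^p \in kz$ and
$\theta(\xi^{[p]}) = 0$. By Cartier descent (see \cite[Theorem 5.1]{Ka70}), we have
$\fc \otimes \cO_A = F^*\cC$ with its canonical connection, where $F : A \to A^{(p)}$ is the
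relative Frobenius morphism and $\cC$ is a vector bundle over $A^{(p)}$.

Fix $g + 6$ distinct points of $A$. Choose a very ample line bundle $N$ over $A^{(p)}$ such that
$H^0(\cC \otimes N)$ maps onto the direct sum of the fibers at their images. Equip $M := F^*N$
with its canonical connection. Let $s_0,\ldots,s_g \in H^0(M)$ be the pull-backs of linearly
independent sections of $N$ without common zero; they are horizontal. Evaluation at our points
gives a linear map $H^0(M) \to k^{g+6}$. Compose it with a surjection onto $k^5$ that kills the
images of the $s_j$, to get linear forms $\lambda_1,\ldots,\lambda_5$ on $H^0(M)$. By the choice
of $N$, there is a horizontal section $u \in \fc \otimes H^0(M)$ such that the $\lambda_i(u)$
form a basis of $\fc$. Consequently:

\smallskip

\noindent
$(*)$ \emph{For each $c \in \fc$, there is a linear form $\lambda$ on $H^0(M)$ that kills all
the $s_j$ and satisfies $\lambda(u) = c$.}

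\smallskip

The morphism $f := (s_0,\ldots,s_g,u)$ is horizontal and injective on every fiber. So the exact
sequence
\[ 0 \longrightarrow W \otimes M^{-1} \stackrel{f}{\longrightarrow} (W \otimes \cO_A)^{g+2}
\longrightarrow E \longrightarrow 0 \]
defines a vector bundle $E$ of rank $3g+3$ with a connection $\nabla$. As $z$ commutes with $f$,
it acts on $E$, and (\ref{eqn:curv}) holds there. This action is non-zero, since $z$ has rank
$g + 2 > 3$ on $W^{g+2}$.

We have $\Hom(E,\cO_A) = 0$. Indeed, if $\sum_j \gamma_j s_j + \gamma u = 0$ with
$\gamma_j, \gamma \in W^*$, then $\gamma = 0$ by $(*)$ with $c = 1$, and hence all $\gamma_j$
vanish.

Next, we show that $\End(E) = k[z]$. Since $M$ is ample and $g \geq 2$, we have
$H^1(A,M^{-1}) = 0$ (see \cite[\S 16]{Mum70}). So any endomorphism of $E$ lifts to some
$\alpha \in \End(W^{g+2})$, and $\alpha f = f \beta$ for some $\beta \in \End(W)$. The last row
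of this equality reads $\sum_j \alpha_j s_j + \alpha' u = u \beta$, where
$\alpha_j, \alpha' \in \End(W)$. By $(*)$, we get $\alpha' c = c \beta$ for all $c \in \fc$.
Thus $\beta = \alpha'$ centralizes $\fc$, i.e., $\beta \in k[z]$. Letting $\beta$ act diagonally
on $W^{g+2}$, we obtain $(\alpha - \beta) f = 0$. As $\Hom(E,\cO_A) = 0$, this gives
$\alpha = \beta$.

Every connection on $E$ is therefore obtained by adding elements of $k[z]$ to the operators
$\nabla_{\xi}$. By (\ref{eqn:curv}), this leaves their commutators unchanged, so no connection on
$E$ is integrable. Finally, $E \oplus \cO_A^{n - 3g - 3}$ has a connection, and each of its
connections preserves $E$, because $\Hom(E,\cO_A) = 0$. Hence none of them is integrable.
\end{proof}

\end{document}
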